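\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\NN{\mathbb{N}}
\newcommand\kk{\Bbbk}
\newcommand\ba{\mathbf{a}}
\newcommand\bb{\mathbf{b}}
\newcommand\bc{\mathbf{c}}
\newcommand\be{\mathbf{e}}
\newcommand\bw{\mathbf{w}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\fd{\mathfrak{d}}
\newcommand\ol{\overline}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\sdepth{sdepth}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\cost{cost}
\DeclareMathOperator\St{St}
\DeclareMathOperator\Pl{Pl}
\newcommand\Good{\mathrm{Good}}
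\newcommand\Bad{\mathrm{Bad}}

\title[Alexander duality and Stanley depth of powers]{Alexander duality and Stanley depth of powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use Alexander duality of Stanley decompositions to disprove Herzog's conjecture that the Stanley depth of the powers of a monomial ideal is eventually constant. More precisely, we show that the sets $\{k \mid \sdepth I^k \ge d\}$ are exactly the spectra of first-order sentences, and that the same is true for $S/I^k$ and $I^{k-1}/I^k$. For example, the Stanley depth of $I^k$ can detect whether $k$ is prime, and no algorithm decides whether it stabilizes.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a polynomial ring in finitely many variables over an arbitrary field $\kk$. The modules in this paper have the form $M=I/I'$ for monomial ideals $I'\subset I\subset S$, and a {\it monomial of $M$} is a monomial in $I\setminus I'$. If $u$ is a monomial and $Z$ is a set of variables such that all monomials in $u\,\kk[Z]$ are monomials of $M$, then $u\,\kk[Z]$ is a {\it Stanley space} of $M$ of dimension $\#Z$. A {\it Stanley decomposition} is a finite family of Stanley spaces which partitions the monomials of $M$. The {\it Stanley depth} $\sdepth M$ is the largest $d$ for which some Stanley decomposition uses only spaces of dimension at least $d$.

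By Brodmann \cite{B}, $\depth I^k$ is constant for $k\gg0$. Herzog predicted that the Stanley depth behaves in the same way.

\begin{conj}[{Herzog \cite[Conjecture 59]{H}}]\label{conj}
For every monomial ideal $I$, the sequence $(\sdepth I^k)_{k\ge1}$ is eventually constant.
\end{conj}

The conjecture and its companion for $S/I^k$ are discussed in the survey \cite{SF2}. Both hold for complete intersections by Cimpoea\c s \cite{C}. Seyed Fakhari \cite{SF1} proved their analogs for symbolic powers of squarefree monomial ideals, so both hold for normally torsionfree squarefree ideals too. As for the usual depth, H\`a et al.\ \cite{HNTT} showed that the initial part of the sequence $\depth S/I^k$ is arbitrary, while Dao et al.\ \cite{DMMOW} showed that the depth is eventually periodic in much more general families than powers. Stanley's inequality $\sdepth M\ge\depth M$ was refuted by Duval et al.\ \cite{DGKM}, but this does not decide Conjecture~\ref{conj}.

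We show that the conjecture is false, and determine which sets of exponents the Stanley depth can single out. The {\it spectrum} of a first-order sentence is the set of cardinalities of its finite models. By \cite{JS,F}, a set of positive integers is a spectrum if and only if membership of $k$ can be verified nondeterministically in time polynomial in $k$. The odd numbers, the squares and the primes are examples. In Theorem~\ref{main}, we prove that for every spectrum $A$ there are a monomial ideal $I$ and an integer $d$ with
$$
\sdepth I^k=\begin{cases} d & \text{if $k\in A$,}\\ d-1&\text{if $k\notin A$,}\end{cases}
$$
for all $k\ge1$. The same holds for $S/I^k$ and $I^{k-1}/I^k$, even with $d=3$. Conversely, the exponents for which one of these Stanley depths is at least $d$ always form a spectrum. Hence the sequences need not be eventually periodic. We also deduce that their stabilization is undecidable (Corollary~\ref{undec}).

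In \S3, we express a spectrum by finitely many Boolean clauses repeated over the lattice points of a dilated simplex. In \S4, we translate these clauses into Stanley decompositions of $S/I^k$. A truth value is carried from one lattice point to the next by a Stanley space which contains a ray. For a single finite complex, Boolean gadgets were used by Woodroofe \cite{W} to show that partitionability is NP-complete. Here one ideal has to produce the gadgets for all $k$.

The ideal $I^k$ is harder to treat, since no variable is prevented from acting freely on a Stanley space. We use two ideas of Okazaki and Yanagawa \cite{OY}, whose work builds on Miller \cite{M} and Soleyman Jahan \cite{SoJ}. The first is that Alexander duality turns Stanley decompositions into partitions whose quality is measured by the supports of the {\it lower} ends of their intervals. The second is the {\it sliding} of exponents, which preserves the Stanley depth. In \S5, we dualize only some of the variables. In \S6, we slide a squarefree configuration with a forced interval out to the exponent $k+2$. It cancels whatever a Stanley space would gain from an unwanted direction. The proof is completed in \S7.

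\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $|\ba|=a_1+\dots+a_n$ for $\ba\in\NN^n$. The unit vectors are $\be_i$, and $\preceq,\vee,\wedge$ are the coordinatewise order, maximum and minimum. For sets $F\subset G$, the {\it interval} $[F,G]=\{H\mid F\subset H\subset G\}$ has {\it bottom} $F$ and {\it top} $G$. We often omit the braces of a one-element set. Vertices of simplicial complexes also serve as variables, and $y^F$ is the product of the vertices in $F$.

\begin{thm}[Bir\'o et al.\ \cite{BHKTY}]\label{biro}
The nonempty subsets of a set with $2r+1$ elements can be partitioned into intervals whose tops have at least $r+1$ elements. Equivalently, its proper subsets can be partitioned into intervals whose bottoms have at most $r$ elements.
\end{thm}

The next lemma places a family $J^{k-1}L$ inside the powers of one ideal. Ideals with a missing monomial are used for a similar purpose in \cite{HNTT}. In our case the gap survives in every power.

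\begin{lem}\label{power}
Let $L\subset J$ be monomial ideals, let $s,t$ be monomials, and set $I=(s^3,st^2,t^3)J+s^2tL$. For all $k\ge1$, we have
$$
I^k=s^{3k-1}t\,J^{k-1}L+\sum_{0\le j\le 3k,\ j\ne1}s^{3k-j}t^jJ^k .
$$
\end{lem}

\begin{proof}
The sums of $k$ numbers from $\{0,2,3\}$ are $0,2,3,\dots,3k$. So the products which avoid $s^2tL$ give the second summand. The other products lie in $\sum_{j\ge1}s^{3k-j}t^jJ^{k-1}L$, and $(s^3J)^{k-1}s^2tL$ is one of them. Since $J^{k-1}L\subset J^k$, the formula follows.
\end{proof}

Our first-order sentences use equality and relation symbols only.

\begin{thm}[Jones--Selman \cite{JS}, Fagin \cite{F}]\label{js}
A set $A$ of positive integers is a spectrum if and only if some nondeterministic Turing machine accepts exactly the $k\in A$, in time polynomial in $k$.
\end{thm}

In particular, if $A$ is a spectrum, then so is $\{k+2\mid k\in A\}$.

\begin{lem}\label{np}
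Let $I$ be a monomial ideal, and let $(M_k)$ be one of the sequences $(I^k)$, $(S/I^k)$, $(I^{k-1}/I^k)$. Then $\{k\ge1\mid\sdepth M_k\ge d\}$ is a spectrum for every $d$.
\end{lem}

\begin{proof}
Let $g\ge1$ bound the exponents in the generators of $I$. Let $P_k$ be the set of exponent vectors of the monomials of $M_k$ with all entries at most $kg$. It has polynomial size, and it is computed in polynomial time by listing the monomials of $I,I^2,\dots,I^k$ in this box successively. By \cite[\S2]{HVZ}, we have $\sdepth M_k\ge d$ if and only if $P_k$ has a partition into intervals whose tops have at least $d$ entries equal to $kg$. Such a partition can be guessed and checked in polynomial time.
\end{proof}

\section{Clause systems on dilated simplices}

Set $\Sigma_k=\{\ba\in\NN^n\mid |\ba|=k\}$.

\begin{dfn}
A {\it clause system} of rank $n\ge2$ consists of finitely many {\it names} and finitely many {\it clauses}. A clause $C$ is a nonempty disjunction of terms $z[i]$ and $\neg z[i]$, where $z$ is a name and $i\in[n]$. It is equipped with a subset $\gamma(C)\subset[n]$, its {\it guard}.

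For $k\ge1$, a {\it $k$-solution} gives each name $z$ a truth value $z(\bb)$ at each $\bb\in\Sigma_{k+1}$, subject to the following condition. If $C$ is a clause, $\ba\in\Sigma_k$, and $a_l=0$ for all $l\in\gamma(C)$, then $C$ is true when each $z[i]$ is read as $z(\ba+\be_i)$.
\end{dfn}

\begin{exmp}\label{odd}
Let $n=2$. Take $z[1]\vee z[2]$ and $\neg z[1]\vee\neg z[2]$ with empty guards, $z[1]$ with guard $\{2\}$, and $z[2]$ with guard $\{1\}$. These say that $z$ alternates along the $k+2$ points of $\Sigma_{k+1}$ and is true at both ends. So a $k$-solution exists if and only if $k$ is odd.
\end{exmp}

\begin{prop}\label{logic}
From a first-order sentence $\varphi$, one can compute a clause system which, for every $k\ge1$, has a $k$-solution if and only if $\varphi$ has a model with $k+2$ elements.
\end{prop}

\begin{proof}
We may assume that $\varphi$ is built with $\neg,\wedge,\exists$. After introducing further quantified variables and equalities, we may also assume that no variable is repeated among the arguments of a relation symbol. Let $w_1,\dots,w_r$ be the variables, and set $n=r+1$.

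Clauses with empty guards can impose any Boolean condition on the values at $\ba+\be_1,\dots,\ba+\be_n$ for all $\ba\in\Sigma_k$. In particular, they can impose any condition on the values at a single point, for all points of $\Sigma_{k+1}$. Introduce names $\beta_l$ with the clauses $\neg\beta_l[l]$ (empty guard) and $\beta_l[i]$ for $i\ne l$ (guard $\{l\}$). They say that $\beta_l(\bb)$ is true if and only if $b_l=0$.

Through $c_i=b_1+\dots+b_i$, identify $\Sigma_{k+1}$ with the set of weakly increasing vectors $\bc$ in the cube $Q=\{0,\dots,k+1\}^r$. The $\beta_l$ tell us which of the equations $c_i=c_j$, $c_i=0$, $c_i=k+1$ hold. We represent a Boolean function $f$ on $Q$ by names $f_\sigma$, one for each permutation $\sigma$ of $[r]$, with
$$f_\sigma(\bc)=f(c_{\sigma(1)},\dots,c_{\sigma(r)}).$$
The stabilizer of $\bc$ is generated by the transpositions $(i\ i{+}1)$ with $c_i=c_{i+1}$. Hence values $f_\sigma(\bc)$ come from a function on $Q$ if and only if $f_\sigma(\bc)=f_{(i\ i+1)\sigma}(\bc)$ whenever $c_i=c_{i+1}$. We impose this condition.

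For finitely many functions on $Q$, we can now impose two kinds of Boolean conditions. The first kind relates their values at $\bw$ and at coordinate permutations of $\bw$, and may refer to the equations $w_i=w_j$, $w_i=0$, $w_i=k+1$. The second kind relates their values at $\bw$ and $\bw+\be_j$, whenever both lie in $Q$. Indeed, sort $\bw$ so that $w_j$ comes last among the entries equal to it. The same permutation sorts $\bw+\be_j$, and the sorted vectors $\bc$ and $\bc+\be_i$ correspond to $\ba+\be_{i+1}$ and $\ba+\be_i$ for some $\ba\in\Sigma_k$.

For each relation symbol, of arity $e$ say, take a function on $Q$ and require it to be independent of $w_{e+1},\dots,w_r$. For each subformula $\psi$, take a function $f^\psi$. If $\psi$ is atomic, a negation or a conjunction, its truth definition is a condition of the first kind. If $\psi=\exists w_j\chi$, take one more function $g$ and require
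$$
g(\bw+\be_j)=g(\bw)\vee f^\chi(\bw+\be_j),\qquad f^\psi(\bw+\be_j)=f^\psi(\bw),
$$
together with $g=f^\chi$ where $w_j=0$, and $f^\psi=g$ where $w_j=k+1$. By induction, these conditions say exactly that $f^\psi$ is the truth function of $\psi$ in the chosen structure on $\{0,\dots,k+1\}$. Finally, require $f^\varphi$ to be true.
\end{proof}

We will use clause systems in the following form. Each occurrence of a term $z[i]$ or $\neg z[i]$ in a clause is called a {\it wire}. Such a wire $\lambda$ has the name $z$, the {\it direction} $i(\lambda)=i$, and two {\it literals} $\lambda^+$ and $\lambda^-$, which assert that $\lambda$ is true and false respectively. Replacing each term by the literal of its wire with the same sign, we get the {\it lower clauses}; they keep their guards. For each name with at least two wires, order these wires cyclically, and form the {\it upper clause} $\lambda^-\vee\mu^+$ whenever $\mu$ follows $\lambda$. Upper clauses have empty guards.

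The upper clauses say that wires with the same name agree. So a $k$-solution exists if and only if there are truth values $\lambda(\bb)$, $\bb\in\Sigma_{k+1}$, such that the upper clauses hold at every $\bb$, and each lower clause $C$ holds for the values $\lambda(\ba+\be_{i(\lambda)})$ whenever $\ba\in\Sigma_k$ vanishes on $\gamma(C)$. We call such values a $k$-solution too. Note that no literal lies in two lower clauses or in two upper clauses, and that no clause contains both literals of a wire.

\section{Quotients by powers}

Fix a clause system of rank $n$, and let $k\ge1$. Set
$$S_0=\kk[x_1,x_1',\dots,x_n,x_n'],\qquad u_i=x_ix_i',\qquad J=(u_1,\dots,u_n).$$
For a variable $x$ of $S_0$, let $D_x$ be the set of monomials in $J^k$ which divide $u^\bb x^e$ for some $\bb\in\Sigma_{k+1}$ and $e\in\NN$. Each $D_x$ contains the monomials
\begin{equation}\label{nodes}
u^\ba,\quad u^\ba x_i,\quad u^\bb\qquad(\ba\in\Sigma_k,\ i\in[n],\ \bb\in\Sigma_{k+1}).
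\end{equation}
It is a disjoint union of finitely many {\it rays} $\{mx^e\mid e\in\NN\}$.

\begin{lem}\label{rays}
Let $m=u^\ba v$ be a monomial with $\ba\in\Sigma_k$. Then $m\in D_x$ if and only if $v$ divides some $u_lx^e$. If $m\in D_x\cap D_{\tilde x}$ with $x\ne\tilde x$, then $\deg m\le2k+2$.
\end{lem}

\begin{proof}
Every $u_l$ involves a variable other than $x$. So if $m$ divides $u^\bb x^e$, then $\ba\preceq\bb$, that is, $\bb=\ba+\be_l$ for some $l$. This gives the first assertion. If $v$ divides both $u_lx^e$ and $u_{l'}\tilde x^e$ with $x\neq\tilde x$, then $v$ is squarefree of degree at most $3$. Degree $3$ would give $v=u_lx=u_{l'}\tilde x$, hence $l=l'$ and $x=\tilde x$.
\end{proof}

The passage from $u^\ba$ to $u^{\ba+\be_i}$ takes two steps. Accordingly, we replace each wire $\lambda$ of direction $i$ by two {\it half wires} $\lambda_1,\lambda_2$, and set $x(\lambda_1)=x_i$ and $x(\lambda_2)=x_i'$. We use the following clauses.
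\begin{itemize}
\item Height $0$: the lower clauses, with $\lambda_1$ in place of each $\lambda$.
\item Height $1$: $\lambda_1^+\vee\lambda_2^-$ and $\lambda_1^-\vee\lambda_2^+$ for each $\lambda$, with empty guards.
\item Height $2$: the upper clauses, with $\lambda_2$ in place of each $\lambda$.
\end{itemize}
Two of these clauses share at most one literal, and they share none if their heights agree. A clause $C$ of height $h$ is {\it active} at a monomial $m\in J^k$ if $\deg m=2k+h$ and $u_l\nmid m$ for all $l\in\gamma(C)$. A {\it valuation} gives each half wire $\mu$ a truth value at each monomial of $S_0$, in such a way that the value is unchanged under multiplication by $x(\mu)$.

\begin{lem}\label{valuation}
If there is a $k$-solution, then some valuation satisfies every clause wherever it is active. Conversely, if a valuation satisfies the active clauses at the monomials \eqref{nodes}, then there is a $k$-solution.
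\end{lem}

\begin{proof}
Given a solution, prescribe $\lambda_2$ in degree $2k+2$ as follows: its value at $u^\bb$ is $\lambda(\bb)$, and it is false at the other monomials. Extend it invariantly under $x(\lambda_2)$. Then prescribe $\lambda_1=\lambda_2$ in degree $2k+1$, and extend it invariantly under $x(\lambda_1)$. Values which remain undetermined are taken to be false. An upper clause is true if both of its wires are false, so the clauses of heights $1$ and $2$ hold. For $i=i(\lambda)$, we have
$$\lambda_1(u^\ba)=\lambda_1(u^\ba x_i)=\lambda_2(u^\ba x_i)=\lambda_2(u^{\ba+\be_i}),$$
so those of height $0$ hold. For the converse, set $\lambda(\bb)=\lambda_2(u^\bb)$ and use the same equalities.
\end{proof}

Let $Y$ consist of the following vertices: $f_1,f_2$; a set $O$ of three vertices; the literals $\mu^+,\mu^-$ and a vertex $\mu^0$ for each half wire $\mu$; and two vertices for each clause. If a clause has the literals $\ell_1,\dots,\ell_r$, call its own two vertices $\ell_0$ and $\ell_{r+1}$. Its {\it path edges} are $P_j=\{\ell_j,\ell_{j+1}\}$ for $0\le j\le r$. Its {\it triangles} are $T_j=\{\ell_{j-1},\ell_j,\ell_{j+1}\}$, and its {\it chords} are $\{\ell_{j-1},\ell_{j+1}\}$, for $1\le j\le r$. Let $\Gamma$ be the graph on $Y\setminus O$ whose edges are $\{f_1,f_2\}$, all $\{\mu^+,\mu^-\}$ and all chords. A path edge is not an edge of $\Gamma$, and it lies in no triangle of another clause.

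For a monomial $m\in J^k$, let $\Delta_m$ be the (possibly void) simplicial complex generated by the following faces:
\begin{itemize}
\item[(a)] $\{f_1,f_2\}$, if $m\in D_x$ for some $x$;
\item[(b)] the three edges on $\{\mu^+,\mu^-,\mu^0\}$, if $m\in D_{x(\mu)}$;
\item[(c)] $F\cup O$ for all vertices and edges $F$ of $\Gamma$, if $\deg m\le2k+2$;
\item[(d)] the triangles of each clause which is active at $m$;
\item[(e)] the triangles and the sets $P_j\cup O$ of each clause whose height $h$ satisfies $\deg m<2k+h$.
\end{itemize}
If $m$ divides $m'$, then $\Delta_m\supset\Delta_{m'}$. Hence the monomials $my^\bb$ with $m\in J^k$ and $\supp(\bb)\notin\Delta_m$ span an ideal $L_k$ of $S_1=S_0[Y]$. We have
\begin{equation}\label{Lk}
L_k=J^{k-1}L_1 .
\end{equation}
Indeed, by Lemma~\ref{rays}, the complex at $u^\ba v$ depends only on $v$, and not on $k$ or $\ba\in\Sigma_k$, except for the triangles of height $0$ when $v=1$. These can only disappear when $\ba$ increases, so $JL_k\subset L_{k+1}$. Conversely, let $F$ be a nonface at $u^\ba v$ with $|\ba|=k+1\ge2$. We must remove a factor from $u^\ba$ so that $F$ remains a nonface. Any factor will do, unless $v=1$ and $F$ is a path edge or a triangle of a clause $C$ of height $0$. In that case $C$ is unique and $a_l>0$ for some $l\in\gamma(C)$, and we remove a factor so that $a_l$ stays positive.

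\begin{prop}\label{relative}
Set $M_k=J^kS_1/L_k$.

(1) We have $\sdepth M_k\ge2$. If there is a $k$-solution, then $\sdepth M_k\ge3$.

(2) Suppose that the monomials of $M_k$ are covered by pairwise disjoint Stanley spaces of $S_1/L_k$. Then one of these spaces has dimension at most $3$. If all have dimension at least $3$, then there is a $k$-solution.
\end{prop}

\begin{proof}
(1) We partition the pairs $(m,F)$ with $F\in\Delta_m$. A set $\{m\}\times[F,G]$ stands for the Stanley space $my^F\kk[G]$ of dimension $\#G$. The product of a ray with $[F,G]$ stands for a space of dimension $\#G+1$.

Assume that there is a solution, and take a valuation as in Lemma~\ref{valuation}. Consider a half wire $\mu$ and a maximal ray in $D_{x(\mu)}$. Let $\ell$ be the true literal and $\ell'$ the false literal of $\mu$ on this ray. Use $[\ell',\{\ell',\mu^0\}]$ and $[\mu^0,\{\mu^0,\ell\}]$ along the whole ray, and $[\ell,\{\ell,\ell'\}]$ along its part of degree $>2k+2$. Also use $[\emptyset,\{f_1,f_2\}]$ along the part of degree $>2k+2$ of every maximal ray in every $D_x$. By Lemma~\ref{rays}, these sets are disjoint and cover all pairs with $\deg m>2k+2$.

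Now fix one of the finitely many remaining $m$. For each active clause, choose a true literal $\ell_i$, and use
$$[\ell_i,T_i],\qquad [P_{j-1},T_j]\ \ (j<i),\qquad [P_j,T_j]\ \ (j>i).$$
The chosen literals are distinct, and have not been used at $m$ before. Use $[T_j,T_j]$ for the triangles in (e). Every face not yet covered lies in $[F,F\cup O]$ for a unique $F\subset Y\setminus O$ with $F\cup O\in\Delta_m$. If $F$ is not yet covered, use this interval. Otherwise $F\ne\emptyset$, and Theorem~\ref{biro} partitions $[F,F\cup O]\setminus\{F\}$ into intervals with tops of size at least $\#F+2\ge3$. Hence $\sdepth M_k\ge3$.

In general, take any valuation, and let each path edge and each triangle of an active clause be an interval by itself. This gives $\sdepth M_k\ge2$.

(2) We only look at monomials which are squarefree in $Y$, and write $(m,F)$ for $my^F$. Consider a space containing $(m,F)$ with $m\in J^k$. Let $X$ be the set of variables of $S_0$ which it uses. The sets $F'$ such that $(m,F')$ lies in the space form an interval, with top $G$ say. The dimension of the space is at most $\#X+\#G$, and $G\in\Delta_{mv}$ for all monomials $v\in\kk[X]$.

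An edge $\{\mu^\pm,\mu^0\}$ occurs only over $D_{x(\mu)}$, and is a facet there. So a space containing it has dimension at most $3$, with equality only if $X=\{x(\mu)\}$. This proves the first assertion.

Assume that all spaces have dimension at least $3$. Take a maximal ray in $D_x$, and a monomial $m$ on it with $\deg m>2k+2$. Then $\Delta_m$ is the disjoint union of the edge $\{f_1,f_2\}$ and the $3$-cycles (b) with $x(\mu)=x$. If a space containing some $(m,F)$ uses a variable $\tilde x$ of $S_0$, then $m\tilde x^e\in D_{\tilde x}$ for $e\gg0$. Hence $m\in D_{\tilde x}$ and $\tilde x=x$. It follows that $\Delta_m$ is partitioned into intervals whose tops are edges. The interval with top $\{f_1,f_2\}$ contains $f_1$ and $f_2$, so it contains $\emptyset$. Therefore each other edge shares its interval with at most one vertex, and by counting with exactly one. So each $\mu$ with $x(\mu)=x$ has a literal $\ell'$ for which $[\ell',\{\ell',\mu^0\}]$ is one of the intervals. Declare $\ell'$ false on this ray. For any $m'$ on the ray, the space containing $(m',\{\ell',\mu^0\})$ uses $x$, so it is the space which we found at $m$. In particular, it contains $(m',\ell')$. Extend these truth values to a valuation.

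Let a clause with $r$ literals be active at a monomial $m$ in \eqref{nodes}. Its path edges occur over only finitely many monomials of $J^k$. So the space containing $(m,P_j)$ has $X=\emptyset$, and its top is a triangle of the clause. There are $r+1$ path edges and $r$ triangles. Hence some space with top $T_j$ contains both $(m,P_{j-1})$ and $(m,P_j)$, and therefore $(m,\ell_j)$. So $\ell_j$ is not false at $m$. Now apply Lemma~\ref{valuation}.
\end{proof}

\begin{thm}\label{quotient}
From a clause system, one can compute a monomial ideal $I\subset S$ such that, for all $k\ge1$,
$$\sdepth S/I^k=\sdepth I^{k-1}/I^k=\begin{cases}3&\text{if there is a $k$-solution,}\\2&\text{otherwise.}\end{cases}$$
\end{thm}

\begin{proof}
Set $S=S_1[s,t]$ and $I=(s^3,st^2,t^3)JS+s^2tL_1S$. By Lemma~\ref{power} and \eqref{Lk}, the coefficient ideal of $s^\alpha t^\beta$ in $I^k$ is $0$ if $\alpha+\beta<3k$, is $L_k$ if $(\alpha,\beta)=(3k-1,1)$, and is $J^kS_1$ otherwise. Hence the monomials of either module split into finitely many parts. One part is $s^{3k-1}tM_k$. For $I^{k-1}/I^k$ with $k\ge2$, one part is $s^{3k-4}tL_{k-1}$. The other parts decompose into Stanley spaces which use all of $Y$, and $\#Y\ge5$.

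The ideal $L_{k-1}$ is a finite direct sum of spaces $m\,\kk[X]\otimes\fd$, where $X$ is a set of variables of $S_0$ and $\fd\subset\kk[Y]$ is a nonzero squarefree monomial ideal. Such an ideal in at least $5$ variables has Stanley depth at least $3$ by Fl{\o}ystad and Herzog \cite[\S3]{FH}. So the lower bounds follow from Proposition~\ref{relative}~(1).

The monomials of $s^{3k-1}tM_k$ are annihilated by $s$ and $t$. Hence, in any Stanley decomposition, the spaces which meet them are of the form $s^{3k-1}t$ times a Stanley space of $S_1/L_k$. The upper bounds follow from Proposition~\ref{relative}~(2).
\end{proof}

\section{Partial Alexander duality and cell partitions}

Let $Y$ be a finite set. An element $(\ba,F)$ of $\NN^m\times2^Y$ has the {\it position} $\ba$ and the {\it face} $F$.

\begin{dfn}
A nonempty subset $\cP\subset\NN^m\times2^Y$ is a {\it diagram} if it is closed under increasing the position and shrinking the face. Its ideal is
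$$I(\cP)=(\,x^\ba y^{Y\setminus F}\mid(\ba,F)\in\cP\,)\subset\kk[x_1,\dots,x_m,Y].$$
A {\it cell} is a set $(\ba+\NN^D)\times[F,G]$, where $D\subset[m]$ and $\NN^D=\sum_{j\in D}\NN\be_j$. The directions in $D$ are {\it free}, $F$ is the {\it bottom}, $G$ is the {\it top}, and the {\it cost} is
$$(m-\#D)+\#F.$$
A {\it cell partition} is a partition into finitely many cells. For a subset $\mathcal Q\subset\NN^m\times2^Y$, $\cost\mathcal Q$ is the least $p$ such that $\mathcal Q$ has a cell partition with all costs at most $p$.
\end{dfn}

For $m=0$, a diagram is a simplicial complex, and $I(\cP)$ is the Alexander dual of its Stanley--Reisner ring. In that case the next result is the squarefree case of the duality in \cite[\S3]{OY}, which is due to \cite{SoJ}.

\begin{prop}\label{dual}
For a diagram $\cP$, we have $\sdepth I(\cP)+\cost\cP=m+\#Y$.
\end{prop}

\begin{proof}
We have $x^\ba y^\bb\in I(\cP)$ if and only if $(\ba,Y\setminus\supp(\bb))\in\cP$. The monomials which correspond in this way to the elements of a cell $(\ba+\NN^D)\times[F,G]$ span
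$$x^\ba y^{Y\setminus G}\,\kk[\{x_j\mid j\in D\}\cup(Y\setminus F)].$$
The number of variables not used by this space is the cost of the cell. Conversely, the monomials $x^\ba y^{Y\setminus F}$ in a Stanley space $u\,\kk[Z]$, if there are any, correspond to a cell. Its free directions are the $j$ with $x_j\in Z$, and its bottom is contained in $Y\setminus Z$. So its cost is at most $m+\#Y-\#Z$.
\end{proof}

\begin{rem}\label{basic}
The following facts will be used freely.

(1) A cell which contains $(\ba,F)$ and $(\ba',F')$ contains $(\ba\vee\ba',F\cup F')$ and $(\ba\wedge\ba',F\cap F')$.

(2) If $\Omega$ is a difference of two upward closed subsets of $\NN^m$, then $\Omega\times[F,G]$ has cost at most $m+\#F$.

(3) The members of $[F,G]$ which meet a given set $W$ can be partitioned into intervals with bottoms of size at most $\#F+1$. (If $F\cap W=\emptyset$, sort them by their first vertex in $W$.)

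(4) Fix some coordinates of the position, and the intersection of the face with some set of vertices. A cell partition induces a cell partition of this {\it slice}. The cost of a cell does not increase, and it drops by at least one if a fixed coordinate was not a free direction.
\end{rem}

If $E$ is a set of pairs $(\ba,U)$ and $\mathcal F$ is a family of sets on other vertices, we write
$$E*\mathcal F=\{(\ba,U\cup F)\mid(\ba,U)\in E,\ F\in\mathcal F\}.$$
Clearly $\cost(E*[F,G])\le\cost E+\#F$.

\section{Sliding and forced cells}

In this section we fix integers $n\ge2$, $k\ge1$ and $p=3r+1\ge n+2$, and set
$$K=k+2,\qquad B=\{\ba\in\NN^n\mid|\ba|\ge k\}.$$
We construct two diagrams. Each has a given set of $p$ vertices, and further vertices which we call {\it new}. Such a diagram is {\it attached} to a diagram $\cP$ if it is contained in $\cP$ and contains every element of $\cP$ which involves one of its new vertices.

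Let $R$ be a set of $p$ vertices, and let $j\in[n]$. The new vertices of the first diagram are a set $W$ of size $p-n+1$, and two vertices $g_y,g_y'$ for each $y\in R$. Take auxiliary symbols $X=\{\xi_l\mid l\in[n]\setminus j\}$, and set
$$G=R\cup W\cup X,\qquad A_y=(G\setminus y)\cup\{g_y,g'_y\}\quad(y\in R).$$
Then $\#G=2p$ and $\#A_y=2p+1$. Let $\Gamma$ be the simplicial complex which consists of the subsets of $G$ and the proper subsets of the $A_y$. With $X(\ba)=\{\xi_l\in X\mid a_l=0\}$, define the {\it stopper}
$$\St(R,j)=\{(\ba,F)\mid|\ba|\ge K,\ F\cap X=\emptyset,\ F\cup X(\ba)\in\Gamma\}.$$
Thus each face of $\Gamma$ disjoint from $X$ occurs at all positions with $|\ba|\ge K$, except that the faces $A_y\setminus X$ also require $a_l>0$ for some $l\ne j$. The part with $a_j\ge K$ comes from a squarefree ideal by the sliding $x_j\mapsto x_j^K$ of \cite[\S5]{OY}.

The {\it test elements} of the stopper are the pairs $(K\be_j+\sum_{\xi_l\in X\setminus H}\be_l,\ H\setminus X)$, where $H$ is a facet of $\Gamma$. Each involves a new vertex.

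\begin{lem}\label{stopper}
(1) The elements of $\St(R,j)$ which involve a new vertex, together with $\{\ba\mid a_j\ge K\}\times\{R\}$, form a set of cost at most $p$.

(2) Let $\St(R,j)$ be attached to $\cP$. Take a cell partition of $\cP$ in which the test elements lie in cells of cost at most $p$. Then the cell of the test element $(K\be_j,R\cup W)$ has cost exactly $p$, has top $R\cup W$, and contains $(\ba,R)$ whenever $a_j\ge K$.
\end{lem}

\begin{proof}
(1) If $|\ba|\ge K$ and $a_j<K$, then $X(\ba)\ne X$. So the faces at $\ba$ are all subsets of $R\cup W$ and of the sets $A_y\setminus X$. By Remark~\ref{basic} (2) and (3), the required elements at these positions have cost at most $n+1$.

On the region $a_j\ge K$, the preimage of an interval of $\Gamma$ under $(\ba,F)\mapsto F\cup X(\ba)$ is a cell, whose cost is the size of the bottom of the interval. So it suffices to partition the faces of $\Gamma$ which contain $R$ or a new vertex into intervals with bottoms of size at most $p$.

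Fix $w\in W$ and a cyclic order on $R$. For $y\in R$, split $A_y$ into three blocks $Z_1,Z_2,Z_3$ of size $2r+1$. Here $g_y\in Z_1$, $g'_y\in Z_2$, and $Z_3=Z_3(y)$ consists of $w$ and the $2r$ elements of $R$ following $y$. A proper subset $H$ of $A_y$ either contains no block, or satisfies $Z_i\subset H$ and $Z_{i+1}\not\subset H$ for exactly one $i$ modulo $3$. By Theorem~\ref{biro}, each of the latter three classes has an interval partition with bottoms of size at most $(2r+1)+r=p$. We use all these intervals. The sets containing no block have a partition with bottoms of size at most $3r$. Of these sets we keep only those which meet $\{g_y,g'_y\}$, and this raises the bound to $3r+1=p$.

We have now covered the faces which meet $\{g_y,g_y'\}$, and in addition exactly the interval $[Z_3(y),G\setminus y]$. For distinct $y,y'\in R$, we have $y\in Z_3(y')$ or $y'\in Z_3(y)$, since $\#R\le4r+1$. So these additional intervals are disjoint. Their members contain $w$ and do not contain $R$.

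Next use $[R,G]$. The faces $H$ which remain to be covered are subsets of $G$ meeting $W$, and $F=H\cap R$ is a proper subset of $R$. For fixed $F$, they are the members meeting $W$ of either $[F,F\cup W\cup X]$ or $[F,F\cup(W\setminus w)\cup X]$. Since $\#F+1\le p$, we are done.

(2) Restrict $\cP$ to the positions with $a_j=K$ and $a_l\le1$ for $l\ne j$. The map $(\ba,F)\mapsto F\cup X(\ba)$ identifies this part with a simplicial complex in which the facets of $\Gamma$ are still facets. A cell becomes an interval, and the size of its bottom is at most the cost of the cell.

Each of the $2p+1$ facets inside $A_y$ has size $2p$, so its interval contains at least $p$ sets of size $2p-1$. Since $(2p+1)p=\binom{2p+1}{2}$, these intervals exhaust the subsets of $A_y$ of size $2p-1$. In particular, $G\setminus y$ is not in the interval of $G$. This holds for all $y\in R$, so the bottom of the cell of $(K\be_j,R\cup W)$ contains $R$. As the cost is at most $p=\#R$, the bottom is $R$ and all directions are free.
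\end{proof}

Let $V=\{v_1,\dots,v_n\}$ be a set of vertices. Let $N\subset[n]$ with $\#N\ge n-1$, and set $V_N=\{v_j\mid j\in N\}$.

\begin{lem}\label{neutral}
Let $\Phi\supset V_N$ be a set of $p+1$ vertices, and let stoppers $\St(\Phi\setminus v_j,j)$, $j\in N$, be attached to $\cP$. Let $(\ba,\Phi)\in\cP$. Take a cell partition of $\cP$ in which $(\ba,\Phi)$ and the test elements of these stoppers lie in cells of cost at most $p$. Then the cell of $(\ba,\Phi)$ contains $(\ba,\Phi\setminus y)$ for at least one $y\in\Phi\setminus V_N$. If it has a nonfree direction outside $N$, then there are at least two such $y$.
\end{lem}

\begin{proof}
Let $F$ be the bottom of the cell, and let $j\in N$. If $j$ were free and $v_j\notin F$, the cell would contain $(\ba+K\be_j,\Phi\setminus v_j)$. Its top contains $v_j$, so this contradicts Lemma~\ref{stopper}~(2). Hence each $j\in N$ contributes at least $1$ to the cost, through the direction $j$ or the vertex $v_j$. If $e$ directions outside $N$ are not free, we get $\#(F\setminus V_N)\le p-\#N-e$. But $\#(\Phi\setminus V_N)=p-\#N+1$.
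\end{proof}

Let $\Bad_N$ be the set of $(\ba,U)\in B\times2^{V_N}$ such that $a_j\ge K$ and $v_j\notin U$ for some $j\in N$. Let $\Good_N$ be its complement in $B\times2^{V_N}$.

\begin{lem}\label{goodbad}
Prescribing $\min\{a_j,K\}$ for all $j\in N$ partitions $\Good_N$ into cells of cost $\#N$, which we call the {\rm $N$-cells}. The set $\Bad_N$ has a cell partition with costs at most $\#N-1$ which includes the cells $\{\ba\mid a_j\ge K\}\times\{V_N\setminus v_j\}$, $j\in N$.
\end{lem}

\begin{proof}
In an $N$-cell, each $j\in N$ has either $a_j$ fixed and $v_j$ optional, or $a_j\ge K$ and $v_j$ compulsory. A coordinate outside $N$ is only bounded below, by a constant. This proves the first assertion. For $\Bad_N$, prescribe $U$, the least $j\in N$ with $a_j\ge K$ and $v_j\notin U$, and the values $a_l<K$ for all $l\in N$ with $l<j$ and $v_l\notin U$. The cost of the resulting cell is at most $\#U+(\#N-\#U-1)$.
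\end{proof}

A stopper only obstructs cells with a certain free direction. Our second diagram acts at every position in $B$. Let $\rho$ be a set of $m=p-\#N$ vertices disjoint from $V_N$. Add $m+1$ new vertices to $\rho$ to get a set $T$. The {\it plug} $\Pl(\rho,N)$ is the union of
$$(B\times2^{V_N})*\{F\subset T\mid\#F\le m+1\}$$
and the stoppers $\St((H\cup V_N)\setminus v_j,j)$ for all $j\in N$ and all $H\subset T$ with $\#H=m+1$. Each stopper has its own new vertices. All vertices outside $\rho\cup V_N$ are new vertices of the plug.

For $\ba\in B$, the {\it test elements at $\ba$} are the pairs $(\ba,H\cup V_N)$ for these $H$, and the test elements of the stoppers. Each involves a new vertex, and their number depends on neither $\ba$ nor $k$.

\begin{lem}\label{plug}
(1) The elements of $\Pl(\rho,N)$ which involve a new vertex, together with $\Good_N*\{\rho\}$, form a set of cost at most $p$.

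(2) Let $\Pl(\rho,N)$ be attached to $\cP$, and let $\ba\in B$. Take a cell partition of $\cP$ in which the test elements at $\ba$ lie in cells of cost at most $p$. Then the top of the cell of $(\ba,\rho\cup V_N)$ contains a new vertex of the plug.
\end{lem}

\begin{proof}
(1) Inclusion defines a regular bipartite graph between the $m$-subsets and the $(m+1)$-subsets of $T$, so it has a perfect matching. Use $\Good_N*[F,H]$ for the matched pairs $F\subset H$, and $\Good_N*\{F\}$ for $F\not\subset\rho$ with $\#F<m$. For all $F\not\subset\rho$ with $\#F\le m+1$, partition $\Bad_N*\{F\}$ by Lemma~\ref{goodbad}. All costs are at most $m+\#N=p$. Finally, replace each cell $\{\ba\mid a_j\ge K\}\times\{(H\cup V_N)\setminus v_j\}$ by the partition from Lemma~\ref{stopper}~(1) for the corresponding stopper.

(2) No face of $\cP$ meets $T$ in more than $m+1$ vertices, so the elements $(\ba,H\cup V_N)$ lie in distinct cells. By Lemma~\ref{neutral}, each of these cells contains $(\ba,F\cup V_N)$ for an $m$-subset $F$ of $T$. Since $\binom{2m+1}{m+1}=\binom{2m+1}{m}$, the subset $F=\rho$ occurs. Every $H$ contains a new vertex.
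\end{proof}

\section{Powers of a monomial ideal}

\begin{thm}\label{main}
For a set $A$ of positive integers, the following are equivalent.
\begin{itemize}
\item[(i)] $A$ is a spectrum.
\item[(ii)] There are a monomial ideal $I$ and an integer $d$ such that $\sdepth I^k=d$ for $k\in A$, and $\sdepth I^k=d-1$ for all other $k\ge1$.
\item[(iii)] There is a monomial ideal $I\subset S$ such that $S/I^k$ and $I^{k-1}/I^k$ have Stanley depth $3$ for $k\in A$, and Stanley depth $2$ for all other $k\ge1$.
\item[(iv)] $A=\{k\ge1\mid\sdepth M_k\ge d\}$ for some $d$, where $(M_k)$ is $(I^k)$, $(S/I^k)$ or $(I^{k-1}/I^k)$ for some monomial ideal $I\subset S$.
\end{itemize}
In particular, Conjecture~\ref{conj} is false.
\end{thm}

Each of (ii) and (iii) implies (iv), and (iv) implies (i) by Lemma~\ref{np}. If $A$ is a spectrum, apply Proposition~\ref{logic} to a sentence with spectrum $\{k+2\mid k\in A\}$. We get a clause system which has a $k$-solution exactly for $k\in A$, and Theorem~\ref{quotient} gives (iii). So only the following remains to be proved.

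\begin{thm}\label{ideal}
From a clause system, one can compute a monomial ideal $I$ and an integer $d$ such that, for all $k\ge1$, we have $\sdepth I^k=d$ if there is a $k$-solution, and $\sdepth I^k=d-1$ otherwise.
\end{thm}

Let $n$ be the rank of the system. We say that a sequence of diagrams $(\cP_k)_{k\ge1}$ in $\NN^n\times2^Y$ is {\it uniform} if, for each $F\subset Y$, the set of positions at which $F$ occurs is a union of sets
$$\{\ba\mid|\ba|\ge k+e\}\quad\text{and}\quad\{\ba\mid|\ba|\ge k+e,\ a_l>0\},$$
where the lists of $e\in\NN$ and $l\in[n]$ do not depend on $k$. Stoppers and plugs form uniform sequences. We prove the next lemma after deducing the theorem from it.

\begin{lem}\label{encode}
One can compute $p=3r+1\ge n+2$ and a uniform sequence of diagrams $\cP_k\subset\NN^n\times2^{Y_1}$ with $B\times\{\emptyset\}\subset\cP_k$ such that $\cost\cP_k\le p+1$, and $\cost\cP_k\le p$ if and only if there is a $k$-solution.
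\end{lem}

\begin{proof}[Proof of Theorem~\ref{ideal}]
Lemma~\ref{power} adds new directions, and we must keep the cells of $\cP_k$ from exploiting them. We do this by a pigeonhole argument over many copies of a plug, in the spirit of \cite{DGKM}.

Take a plug $\Theta=\Pl(\rho,[n])$ on a vertex set $Y_2$ disjoint from $Y_1$. Let $R\subset Y_2$ be the set of its $p$ vertices which are not new. By Lemmas~\ref{plug}~(1) and \ref{goodbad}, we have $\cost\Theta\le p$. Let $\nu$ be an integer, independent of $k$, which exceeds the number of its test elements at a position. Set $Y=Y_1\cup Y_2$. Define a diagram $\cT_k\subset\NN^{n+2}\times2^Y$ by specifying its slice over the last two coordinates $(\alpha,\beta)$:
$$
\begin{array}{ll}
\cP_k*2^R&\text{if }\alpha=0,\\
B\times2^{Y_1\cup R}&\text{if }1\le\alpha\le\nu\text{ and }\alpha+\beta\le\nu,\\
\Theta*2^{Y_1}&\text{if }1\le\alpha\le\nu\text{ and }\alpha+\beta>\nu,\\
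B\times2^Y&\text{if }\alpha>\nu .
\end{array}
$$
These four parts have costs at most $\cost\cP_k+1$, $n+2$, $p+1$ and $n$ respectively. So $\cost\cT_k\le p+2$, and $\cost\cT_k\le p+1$ if there is a $k$-solution.

Conversely, take a cell partition of $\cT_k$ with costs at most $p+1$. Call a cell {\it wide} if both of the last two directions are free. Fix $(\ba,F)\in\cP_k$. For $1\le\alpha\le\nu$, consider the slice where the last two coordinates are $(\alpha,\nu+1-\alpha)$ and the face meets $Y_1$ in $F$. It is a copy of $\Theta$.

A given test element of $\Theta$ at $\ba$ lies in a wide cell in at most one of these copies. Indeed, two such wide cells would intersect, and hence coincide. By Remark~\ref{basic}~(1), this cell would contain an element with $\alpha+\beta\le\nu$ which involves a new vertex of $\Theta$, but $\cT_k$ has no such element.

So there is a copy in which no test element at $\ba$ lies in a wide cell. In the induced partition of this copy, the test elements lie in cells of cost at most $p$. By Lemma~\ref{stopper}~(2), one of these costs equals $p$, so the original cell has cost $p+1$. This shows that $\cost\cT_k\ge p+1$ for all $k$. By Lemma~\ref{plug}~(2), the cell of $((\ba,\alpha,\nu+1-\alpha),F\cup R)$ has a new vertex of $\Theta$ in its top. The cell of $((\ba,0,0),F\cup R)$ has none, so it is a different cell, and hence it is not wide.

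This holds for all $(\ba,F)\in\cP_k$. By Remark~\ref{basic}~(4), the slice where $\alpha=\beta=0$ and the face meets $Y_2$ in $R$ shows that $\cost\cP_k\le p$. We conclude that
\begin{equation}\label{costT}
\cost\cT_k=\begin{cases}p+1&\text{if there is a $k$-solution,}\\p+2&\text{otherwise.}\end{cases}
\end{equation}

Now set $S=\kk[x_1,\dots,x_{n+2},Y]$ and
$$J=(x_1,\dots,x_n),\qquad L=I(\cT_1),\qquad s=y^Y,\qquad t=x_{n+1}^{\nu+1}.$$
We have $L\subset J$, and uniformity gives $I(\cT_k)=J^{k-1}L$. Moreover, $I(\cT_k)$ contains $sJ^k$ and $tJ^k$. Let $I$ be the ideal of Lemma~\ref{power}, and set $u=s^{3k-1}t$. Then
$$I^k\cap(u)=u\,\bigl(J^{k-1}L+sJ^k+tJ^k\bigr)=u\,I(\cT_k).$$
A Stanley space meets $(u)$ either in $0$ or in a Stanley space of the same dimension. Hence $\sdepth I^k\le\sdepth I(\cT_k)$.

The monomials of $I^k$ outside $(u)$ fall into the following disjoint classes. One class consists of the $s^{3k}v$ with $v\in J^k$ and $t\nmid v$. For each $0\le i\le3k-2$, one class consists of the $s^it^{3k-i}v$ with $v\in J^k$ and $s\nmid v$. Each class decomposes into Stanley spaces which omit at most one variable besides $x_1,\dots,x_n$. To see this, fix the exponent of $x_{n+1}$ in the first case, and the first variable of $Y$ not dividing $v$ in the second. Since $n+1\le p+1$, Proposition~\ref{dual} and \eqref{costT} give
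$$\sdepth I^k=\sdepth I(\cT_k)=n+2+\#Y-\cost\cT_k .$$
So $d=n+1+\#Y-p$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{encode}]
We use the wires and the lower and upper clauses of \S3. Set $h(C)=0$ for a lower clause and $h(C)=1$ for an upper clause. For $\ba\in B$, we say that $C$ is {\it released} at $\ba$ if $|\ba|>k+h(C)$, or $a_l>0$ for some $l\in\gamma(C)$. It is {\it active} at $\ba$ if $|\ba|=k+h(C)$ and it is not released.

\smallskip
{\it The diagram.} Let $Y_0$ contain vertices $o_1,o_2,o_3$; four vertices $\lambda^+,\lambda^-,\lambda_0,\lambda_1$ for each wire $\lambda$; and three vertices $C_1,C_2,C_3$ for each clause $C$. Add dummy vertices until $q=\#Y_0-3$ satisfies $q\ge2$ and $p=q+n\equiv1\pmod3$. For $Z\subset Y_0$, write $\ol Z=Y_0\setminus Z$. The complements of triples, pairs and singletons have $q$, $q+1$ and $q+2$ elements respectively.

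We {\it mark} the pairs $\pi_\lambda=\{\lambda_0,\lambda_1\}$ and the triples $\tau_\ell=\{\lambda_0,\lambda_1,\ell\}$ for $\ell=\lambda^\pm$. For each clause $C$, with $h=h(C)$, and each literal $\ell=\lambda^\pm$ of $C$, we also mark all pairs and triples of consecutive terms of the sequence
\begin{equation}\label{chain}
\lambda_{1-h},\ \lambda_h,\ \ell,\ C_1,\ C_2,\ C_3 .
\end{equation}
Since $\ell$ and $h$ determine $C$, the marked triples containing a marked pair are as follows.
$$
\begin{array}{l|l}
\text{pair}&\text{triples}\\\hline
\pi_\lambda&\tau_{\lambda^+},\ \tau_{\lambda^-}\\
\{\lambda_h,\ell\}&\tau_\ell,\ \{\lambda_h,\ell,C_1\}\\
\{\ell,C_1\}&\{\lambda_h,\ell,C_1\},\ \{\ell,C_1,C_2\}\\
\{C_1,C_2\}&\{\ell,C_1,C_2\}\text{ for the literals $\ell$ of $C$},\ \{C_1,C_2,C_3\}\\
\{C_2,C_3\}&\{C_1,C_2,C_3\}
\end{array}
$$
For $\ba\in B$, let $\Delta_\ba$ be the simplicial complex of all $\ol Z$, where $Z$ is
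\begin{itemize}
\item any subset of $Y_0$ with at least three elements, or
\item a marked pair, other than a pair $\{C_1,C_2\}$ with $|\ba|<k+h(C)$, or
\item any subset containing $C_2$, for a clause $C$ released at $\ba$.
\end{itemize}
It increases with $\ba$, and depends only on the numbers $\min\{a_j,K\}$. Take $V=\{v_1,\dots,v_n\}$ disjoint from $Y_0$. The {\it core} is the diagram
$$\{(\ba,F\cup U)\mid\ba\in B,\ F\in\Delta_\ba,\ U\subset V\}.$$
For a marked pair $\pi$, set $\Phi_\pi=\ol\pi\cup V$; it has $p+1$ elements. Set $N(\pi_\lambda)=[n]\setminus i(\lambda)$, and $N(\pi)=[n]$ for the other marked pairs. Let $\cP_k$ be the union of the core and the following diagrams, each with its own new vertices:
\begin{itemize}
\item[(a)] $\St(\Phi_\pi\setminus v_j,j)$ for each marked pair $\pi$ and each $j\in N(\pi)$;
\item[(b)] $\Pl(\ol\tau,[n])$ for each unmarked triple $\tau$ containing a marked pair;
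\item[(c)] $\Pl(\ol{\pi_\lambda},N(\pi_\lambda))$ for each wire $\lambda$.
\end{itemize}
These are attached to $\cP_k$, and their elements without new vertices lie in the core. The sequence $(\cP_k)$ is uniform.

\smallskip
{\it From a partition to a solution.} Take a cell partition of $\cP_k$ with costs at most $p$. Let $\pi$ be a marked pair with $\ol\pi\in\Delta_\ba$. We say that $\pi$ {\it takes} a marked triple $\tau\supset\pi$ at $\ba$ if $(\ba,\Phi_\pi)$ and $(\ba,\ol\tau\cup V)$ lie in the same cell.

Suppose that a plug is attached along $\Phi_\pi\setminus y$. No face contains both $\Phi_\pi$ and a new vertex of this plug. So, by Lemma~\ref{plug}~(2), the cell of $(\ba,\Phi_\pi)$ does not contain $(\ba,\Phi_\pi\setminus y)$. In view of (b) and (c), Lemma~\ref{neutral} now shows that $\pi$ takes a marked triple. It also shows that $\pi_\lambda$ takes both $\tau_{\lambda^+}$ and $\tau_{\lambda^-}$ unless the direction $i(\lambda)$ is free in its cell. If distinct marked pairs $\pi,\pi'$ take the same triple at $\ba$, then $\ol{\pi\cap\pi'}\in\Delta_\ba$ by Remark~\ref{basic}~(1). This happens only for the pairs $\{C_1,C_2\}$ and $\{C_2,C_3\}$ of a released clause.

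For each wire $\lambda$ and $\bb\in\Sigma_{k+1}$, choose a triple $\tau_\ell$ taken by $\pi_\lambda$ at $\bb$, and declare $\ell$ false at $\bb$. If $\bb=\ba+\be_{i(\lambda)}$ with $\ba\in\Sigma_k$, then $\pi_\lambda$ takes $\tau_\ell$ at $\ba$ too. Indeed, either it takes both triples at $\ba$, or its cells at $\ba$ and $\bb$ coincide.

Let $C$ be active at $\ba$, and read the table from the bottom. The pair $\{C_2,C_3\}$ takes $\{C_1,C_2,C_3\}$. So $\{C_1,C_2\}$ takes $\{\ell,C_1,C_2\}$ for some literal $\ell=\lambda^\pm$ of $C$. Then $\{\ell,C_1\}$ takes $\{\lambda_h,\ell,C_1\}$, and $\{\lambda_h,\ell\}$ takes $\tau_\ell$. Hence $\pi_\lambda$ does not take $\tau_\ell$ at $\ba$. Therefore $\ell$ is true at $\ba+\be_{i(\lambda)}$ if $h(C)=0$, and at $\ba$ if $h(C)=1$. We have obtained a $k$-solution.

\smallskip
{\it From a solution to a partition.} By Lemmas~\ref{stopper}~(1) and \ref{plug}~(1), we can cover the elements outside the core by disjoint cells of cost at most $p$, using up exactly the following parts of the core:
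\begin{equation}\label{used}
\{\ba\mid a_j\ge K\}\times\{\Phi_\pi\setminus v_j\},\qquad\Good_{[n]}*\{\ol\tau\},\qquad\Good_{N(\pi_\lambda)}*\{\ol{\pi_\lambda}\}.
\end{equation}
Here the indices run as in (a), (b), (c), and these parts are pairwise disjoint. Assume that a $k$-solution is given. We cover the rest of the core in three steps.

{\it Step 1.} Let $\lambda$ be a wire, and write $i=i(\lambda)$, $\pi=\pi_\lambda$ and $N=N(\pi)$. The elements of the core whose face meets $Y_0$ in $\ol\pi$ form the set
$$(\Good_N\sqcup\Bad_N)*\{\ol\pi,\ \ol\pi\cup v_i\}.$$
Partition $\Bad_N*\{\ol\pi\}$ and $\Bad_N*\{\ol\pi\cup v_i\}$ by Lemma~\ref{goodbad}, and omit the cells already listed in \eqref{used}. The costs are at most $(n-2)+(q+2)=p$. The set $\Good_N*\{\ol\pi\}$ is listed in \eqref{used}.

An $N$-cell $E$ has at most one position in $\Sigma_{k+1}$. Let $\ell$ be the literal of $\lambda$ which is false there, or any literal of $\lambda$ if there is no such position. Use the cell
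$$E*[\ol{\tau_\ell}\cup v_i,\ \ol\pi\cup v_i],$$
of cost $(n-1)+(q+1)=p$. Its elements with $Y_0$-part $\ol{\tau_\ell}$ lie in $\Good_{[n]}*\{\ol{\tau_\ell}\}$.

{\it Step 2.} All clauses are released at the positions of $\Bad_{[n]}$, so $\Delta_\ba$ is constant there. Use $\Bad_{[n]}*[\ol{\{C_2,o_1\}},\ol{\{C_2\}}]$ for each clause $C$, and $\Bad_{[n]}*\{F\}$ for each remaining face $F$ other than the $\ol{\pi_\lambda}$. Partition these sets by Lemma~\ref{goodbad}, and omit the cells listed in \eqref{used}. The costs are at most $(n-1)+(q+1)=p$.

{\it Step 3.} Let $E$ be an $[n]$-cell with least position $\bc$. We write $Z\to\tau$ for the cell $E*[\ol\tau,\ol Z]$, where $\tau\supset Z$ is a triple; its cost is $n+q=p$. For each clause $C$ active at $\bc$, select one literal which makes it true in the given solution. Use the following cells.
\begin{itemize}
\item For each clause $C$, use $\{C_2\}\to\{C_1,C_2,C_3\}$ if $C$ is released at $\bc$, and $\{C_2,C_3\}\to\{C_1,C_2,C_3\}$ otherwise.
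\item For each sequence \eqref{chain} in which $\ell$ was not selected for $C$, use $\{\lambda_h,\ell\}\to\{\lambda_h,\ell,C_1\}$ and $\{\ell,C_1\}\to\{\ell,C_1,C_2\}$.
\item If $\ell$ was selected for $C$, use $\{\lambda_h,\ell\}\to\tau_\ell$, $\{\ell,C_1\}\to\{\lambda_h,\ell,C_1\}$ and $\{C_1,C_2\}\to\{\ell,C_1,C_2\}$.
\item An unmarked pair $Z$ with $\ol Z\in\Delta_\bc$ contains some $C_2$. Use $Z\to Z\cup o_{i+1}$ if $o_i\in Z$ (indices modulo $3$), and $Z\to Z\cup o_1$ if $Z$ contains no $o_i$.
\end{itemize}
These cells cover all faces of $\Delta_\bc$ of size greater than $q$, except the $\ol{\pi_\lambda}$. They are disjoint, since the clauses active at $\bc$ have no common literal. None of their triples occurs in (b). They also avoid the cells of Step~1, since those use only the false literal on the line through $\bc$ in the direction of the wire.

Let $F$ be a face with $\#F\le q$ which was not used in this step. The uncovered part of $E*\{F\}$ is empty, or is the whole set, or (if $F=\ol{\tau_\ell}$ was used in Step~1) consists of its elements without $v_{i(\lambda)}$. If it is nonempty, it is a cell of cost at most $n+q=p$. Hence $\cost\cP_k\le p$.

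If there is no solution, choose the literals in Step~1 arbitrarily, and select none in Step~3. For each active clause $C$, use the cell $E*\{\ol{\{C_1,C_2\}}\}$ of cost $p+1$. This shows that $\cost\cP_k\le p+1$.
\end{proof}

\begin{cor}\label{undec}
Consider any one of the sequences $\sdepth I^k$, $\sdepth S/I^k$ and $\sdepth I^{k-1}/I^k$.

(1) There is a monomial ideal $I$ for which the sequence attains its maximum exactly when $k$ is prime. In particular, it need not be eventually periodic.

(2) No algorithm decides, from the generators of a monomial ideal $I$, whether the sequence is eventually constant.
\end{cor}

\begin{proof}
(1) The primes form a spectrum by Theorem~\ref{js}.

(2) By Trakhtenbrot \cite{T}, it is undecidable whether a first-order sentence $\psi$ has a finite model. Let $\varphi$ say that a new unary relation defines a nonempty set on which $\psi$ holds, and that a new binary relation is the graph of an involution without fixed points. If $\psi$ has no finite model, the spectrum of $\varphi$ is empty. Otherwise it contains all large even numbers and no odd number. Compute $I$ from $\varphi$ by Proposition~\ref{logic} and Theorem~\ref{ideal} or \ref{quotient}. The sequence is eventually constant if and only if $\psi$ has no finite model.
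\end{proof}

\begin{rem}
(1) No logic is needed just to refute Conjecture~\ref{conj}. Theorem~\ref{ideal}, applied to Example~\ref{odd}, gives an ideal for which $\sdepth I^k$ alternates between two values.

(2) Our ideals are not squarefree, and each of our sequences takes at most two consecutive values. We do not know whether Conjecture~\ref{conj} holds for squarefree ideals, or whether the upper and lower limits of $\sdepth I^k$ can differ by more than one.
\end{rem}

\end{document}
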